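\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{met}{Theorem (Multiplicative Ergodic Theorem \cite{R82,GQ14,GQ15})}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cp}{\mathbb{C}_+}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}

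\begin{document}

\title[Coherent structures and vanishing diffusion]
{Coherent structures and Oseledets subspaces\\ in the limit of vanishing diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the coherent structures detected by the Oseledets splitting of a weakly diffusive Perron--Frobenius cocycle. The dynamics may be any composition of volume-preserving maps and bounded incompressible flows, in any dimension, driven by any ergodic process.

We prove that, as the diffusivity $\kappa$ tends to zero outside a set of finite logarithmic measure, each Lyapunov exponent divided by $-\kappa$ converges to the corresponding eigenvalue of an infinite-time dynamic Laplacian. The Oseledets subspaces belonging to finite limits converge to its eigenspaces, which consist of functions carried exactly by the non-diffusive dynamics. For $C^1$ flows we compute this operator from the Cauchy--Green tensor.

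We construct a flow on the three-torus for which the exceptional set of diffusivities cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

An unsteady fluid does not homogenise a tracer at a uniform rate: some moving regions retain their contents for a very long time. There are two mathematical descriptions of these coherent structures. The \emph{geometric} one looks for material sets whose boundaries resist stretching \cite{F15,HKK18}. The \emph{ergodic-theoretic} one looks for signed densities that decay slowly \cite{LH04}. Froyland, Lloyd and Quas \cite{FLQ10} extended the second description to non-autonomous systems. They proposed that coherent structures are the Oseledets subspaces of the Perron--Frobenius cocycle with Lyapunov exponents near zero, proved a Multiplicative Ergodic Theorem that supplies such subspaces, and verified the proposal for examples of interval maps. It was then tested numerically on fluid flows \cite{FLS10}. Two basic questions remain. Does a material structure always produce a slow Oseledets mode? Does a slow Oseledets mode always come from a material structure, and does it locate that structure? We answer both for incompressible dynamics with a small diffusivity $\kappa$, where slow means decay at a rate of order $\kappa$.

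On a \emph{finite} time interval the link between the two descriptions is Froyland's dynamic Laplacian \cite{F15}, the time average of the Laplacian in Lagrangian coordinates (see also \cite{PR81,KK20}). Karrasch and Schilling \cite{KS21} proved, for smooth flows, that it governs the leading singular value and vector of the solution operator as $\kappa\to0$. For \emph{steady} flows, Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ08} showed that $H^1$ eigenfunctions of the transport operator are the only obstruction to enhanced dissipation. The limit of the principal Dirichlet eigenvalue was found in \cite{BHN05}, and that of the spectral gap by Franke, Hwang, Pai and Sheu \cite{FHPS10}. The criterion of \cite{CKRZ08} has been extended to time-periodic flows \cite{KSZ08} and to transport noise \cite{CHV25}.

None of these results controls the Oseledets splitting of an aperiodic system. There one lets time tend to infinity first, and Lyapunov exponents are notoriously discontinuous \cite{B02}. Arbitrarily weak diffusion can even send every non-trivial exponent of a Perron--Frobenius cocycle to $-\infty$ \cite{GQ21}.

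Our main result (see Theorem \ref{thm:main}) is that the limits of infinite time and zero diffusivity nevertheless commute, for the whole Lyapunov spectrum and for the Oseledets subspaces, once a set of diffusivities of finite logarithmic measure is discarded. We make no assumption of mixing, independence, domination or smoothness. The limiting subspaces are exactly transported families of $H^1$ functions of least mean Dirichlet energy, and slow modes exist if and only if such families do (see Corollary \ref{cor:iff}).

For $C^1$ flows we show that the limiting subspaces are the eigenspaces of a local Dirichlet form built from the stretching along particle paths (see Theorem \ref{thm:geom}). Consequently slow modes yield material sets with controlled mean perimeter, and their limits have zero gradient in the chaotic part of the flow (see Corollary \ref{cor:sets}).

Finally, we show that some diffusivities must be discarded (see Theorem \ref{thm:example}). In our example a smooth tracer with bounded gradient is transported for all time, yet along a sequence of diffusivities there is no slow mode at all.

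The difficult half of Theorem \ref{thm:main} is the lower bound on the exponents. We make $\kappa$ complex. The decay rate of $k$-volumes is then a non-negative superharmonic function on a half-plane, and the Dirichlet energy bounds its normal derivative at the boundary point $0$. This single boundary derivative controls the function inside the half-plane, uniformly in time. The use of subharmonicity for Lyapunov exponents goes back to Herman \cite{H83}, and that of boundary derivatives to Kotani \cite{K84}. Exceptional sets of finite logarithmic measure are classical in potential theory \cite{AH49,H56}.

\section{Preliminaries}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, possibly with smooth boundary, with volume normalised to $1$. Let $H$ be the space of complex $L^2$ functions of mean zero, and let $V=H\cap H^1(M)$. Let $\sigma$ be an invertible ergodic measure-preserving transformation of a complete standard probability space $(\Omega,\mathbb P)$. We write $\E$ for the integral over $\Omega$, and $\Cp=\{\Re z>0\}$.

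For a finite-dimensional subspace $G\subset H$, let $P_G$ be the orthogonal projection onto $G$, and let $\Jac(B,G)$ be the product of the singular values of $B|_G$. Convergence of subspaces means norm convergence of their projections.

\subsection{Diffusive systems}

To each $\omega$ we attach, in a jointly measurable way:
\begin{itemize}
\item a volume-preserving map $T_\omega:M\to M$, not necessarily invertible or continuous;
\item a bounded real vector field $u_\omega(t,x)$, $0\le t\le1$, with $\int_M u_\omega\cdot\nabla\varphi=0$ for almost every $t$ and all $\varphi\in C^\infty(M)$.
\end{itemize}
The bound on $u_\omega$ may depend on $\omega$ in any way. The Perron--Frobenius operator $\L_\omega$ is the adjoint of the isometry $f\mapsto f\circ T_\omega$, so it is a contraction of $H$. One step of the dynamics applies $T_\omega$, and then advects and diffuses for unit time. Taking $T_\omega=\mathrm{id}$ gives advection--diffusion by an unsteady flow. Taking $u_\omega=0$ gives a map cocycle with Gaussian noise.

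Let $\W=L^2(0,1;V)\cap H^1(0,1;V')$. This space embeds continuously in $C([0,1];H)$ and compactly in $L^2(0,1;H)$, and the product rule holds for inner products of its elements \cite[Chapter III]{S97}.

\begin{definition}
Let $\Re z\ge0$. A \emph{$z$-trajectory} of length $n$ at $\omega$ is a function $\theta:[0,n]\to H$ with the following property. For $0\le j<n$, the function $t\mapsto\theta(j+t)$, $0<t\le 1$, is continuous, lies in $\W$, and satisfies
$$
\partial_t\theta+u_{\sigma^j\omega}\cdot\nabla\theta=z\Delta\theta,\qquad \theta(j+)=\L_{\sigma^j\omega}\theta(j).
$$
The equation is understood weakly, with test functions in $V$.
\end{definition}

Advection is skew-symmetric. So if $\theta$ is a $z$-trajectory and $\theta'$ is a $z'$-trajectory, then between integer times
\begin{equation}\label{eq:pair}
\frac{\mathrm d}{\mathrm dt}\langle\theta,\theta'\rangle=-(z+\overline{z'})\langle\nabla\theta,\nabla\theta'\rangle .
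\end{equation}
In particular $\|\theta(t)\|$ is non-increasing, and
\begin{equation}\label{eq:energy}
\|\theta(0)\|^2-\|\theta(n)\|^2\ge2\Re z\int_0^n\|\nabla\theta\|^2\dd t .
\end{equation}

For $z\in\Cp$, Lions' theorem \cite[Chapter III]{S97} says that
$$
\theta\mapsto(\partial_t\theta+u_\omega\cdot\nabla\theta-z\Delta\theta,\ \theta(0+))
$$
is an isomorphism from $\W$ to $L^2(0,1;V')\times H$. Hence each initial value determines one $z$-trajectory, and we define the \emph{Perron--Frobenius cocycle} by $\P_z^{(n)}(\omega)\theta(0)=\theta(n)$. These operators are contractions, strongly measurable in $\omega$ by Galerkin approximation. They are holomorphic in $z$, since the isomorphism is affine in $z$. They are compact, because $\|\theta(1)\|^2\le\int_0^1\|\theta\|^2\dd t$ and $\W$ is compactly embedded in $L^2(0,1;H)$.

For real $\kappa>0$ we use the following form of the semi-invertible theorem for compact cocycles on a separable Hilbert space.

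\begin{met}
There are constants $0\ge\lambda_1(\kappa)\ge\lambda_2(\kappa)\ge\cdots\ge-\infty$ such that, almost surely,
$$
\Lambda_k(\kappa):=\sum_{j\le k}\lambda_j(\kappa)
=\lim_{n\to\infty}\frac1n\log\|{\textstyle\bigwedge^k}\P^{(n)}_\kappa(\omega)\|
=\inf_n\frac1n\E\log\|{\textstyle\bigwedge^k}\P^{(n)}_\kappa\|.
$$
If $\lambda_k(\kappa)>\lambda_{k+1}(\kappa)$, there is a measurable splitting $H=E_k^\kappa(\omega)\oplus F_k^\kappa(\omega)$ into closed subspaces, with $\dim E_k^\kappa=k$, such that almost surely
$$
\P^{(1)}_\kappa(\omega)E_k^\kappa(\omega)=E_k^\kappa(\sigma\omega),\qquad
\P^{(1)}_\kappa(\omega)F_k^\kappa(\omega)\subset F_k^\kappa(\sigma\omega),
$$
$\frac1n\log\Jac(\P^{(n)}_\kappa(\omega),E_k^\kappa(\omega))\to\Lambda_k(\kappa)$, and $\frac1n\log\|\P^{(n)}_\kappa(\omega)|_{F_k^\kappa(\omega)}\|\to\lambda_{k+1}(\kappa)$.
\end{met}

The space $E_k^\kappa$ is the sum of the Oseledets subspaces of the $k$ most slowly decaying modes. Since we have removed the constants, our $\lambda_1$ is the second exponent in the numbering of \cite{FLQ10}.

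\subsection{Non-diffusive systems}

We call a $0$-trajectory $f$ \emph{material} if $\|f(t)\|$ is constant. By \eqref{eq:pair}, this only requires that no norm is lost at integer times, which is the linear condition $\L_{\sigma^j\omega}^*\L_{\sigma^j\omega}f(j)=f(j)$. Thus the initial values of material trajectories of length $n$ form a subspace $D^{(n)}_\omega\subset H$, and each determines its trajectory. On $D^{(n)}_\omega$ we define an isometry and a quadratic form by
$$
U^{(n)}_\omega f(0)=f(n),\qquad Q^{(n)}_\omega(f(0))=\frac1n\int_0^n\|\nabla f(t)\|^2\dd t .
$$
Elsewhere we put $Q^{(n)}_\omega=\infty$. For smooth flows this is the form of the dynamic Laplacian of \cite{F15}.

For a quadratic form $Q$ and a finite-dimensional subspace $G$, we write $Q(G)=\sum_aQ(e_a)$, where $(e_a)$ is any orthonormal basis of $G$.

\begin{definition}
A \emph{coherent bundle} of rank $k\ge1$ is a measurable family of $k$-dimensional subspaces $\C(\omega)\subset D^{(1)}_\omega$ such that $U^{(1)}_\omega\C(\omega)=\C(\sigma\omega)$ almost surely, and whose \emph{energy} $\E\,Q^{(1)}_\omega(\C(\omega))$ is finite.
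\end{definition}

\section{Compactness of slowly decaying trajectories}

In the next two lemmas $\omega$ and $n$ are fixed, and we often omit them from the notation.

\begin{lemma}\label{lem:compact}
Let $\kappa_i\ge0$ tend to $0$, and let $\theta_i$ be $\kappa_i$-trajectories with
$$
\|\theta_i(0)\|\le1,\qquad\|\theta_i(0)\|-\|\theta_i(n)\|\to0,\qquad\sup_i\int_0^n\|\nabla\theta_i\|^2\dd t<\infty .
$$
Then there is a material trajectory $f$ such that, along a subsequence, $\theta_i(0)\to f(0)$ and $\theta_i(n)\to f(n)$ in $H$, and $\int_0^n\|\nabla f\|^2\le\liminf\int_0^n\|\nabla\theta_i\|^2$.
\end{lemma}

\begin{proof}
The equation shows that $\theta_i$ is bounded in $\W$ on each unit interval. Pass to a subsequence that converges weakly in these spaces, and hence strongly in $L^2(0,n;H)$, and for which $\theta_i(0)$ converges weakly and $\|\theta_i(0)\|\to a$. The values at the ends of the unit intervals converge weakly, so the limit $f$ is a $0$-trajectory. It satisfies the gradient bound by weak lower semicontinuity.

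By monotonicity, $\|\theta_i(t)\|\to a$ uniformly in $t$. Thus $\|f(t)\|=a$ for almost every $t$, and by continuity for all $t>0$. Also $a=\|f(0+)\|\le\|f(0)\|\le a$. So $f$ is material. At times $0$ and $n$ we have weak convergence and convergence of norms, and hence strong convergence.
\end{proof}

Taking $\kappa_i=0$ shows that $Q^{(n)}_\omega$ is a closed form with compact resolvent on the closure of $D^{(n)}_\omega$. Let $\mu^{(n)}_1(\omega)\le\mu^{(n)}_2(\omega)\le\cdots$ be its eigenvalues, with $\mu^{(n)}_k=\infty$ if $k>\dim D^{(n)}_\omega$. By Ky Fan's principle,
$$
m^{(n)}_k(\omega):=\sum_{j\le k}\mu_j^{(n)}(\omega)=\min_{\dim G=k}Q^{(n)}_\omega(G).
$$
If $\mu^{(n)}_k<\mu^{(n)}_{k+1}$, let $\Pi_k^{(n)}(\omega)$ be the projection onto the first $k$ eigenfunctions. If moreover $\mu^{(n)}_k+\gamma\le\mu^{(n)}_{k+1}$ with $0<\gamma<\infty$, then every $k$-dimensional $G$ satisfies
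\begin{equation}\label{eq:gap}
Q^{(n)}_\omega(G)\ge m_k^{(n)}+\tfrac\gamma2\|P_G-\Pi_k^{(n)}\|_\HS^2 .
\end{equation}
To see this, assume $G\subset D^{(n)}_\omega$, and put $p_j=\|P_Ge_j\|^2$ for the eigenfunctions $e_j$. Then $Q(G)=\sum_j\mu^{(n)}_jp_j$, and both $\sum_{j>k}p_j$ and $\sum_{j\le k}(1-p_j)$ equal $\frac12\|P_G-\Pi_k^{(n)}\|^2_\HS$.

The diffusive counterpart of $Q^{(n)}_\omega(G)$ is
$$
Q^{(n)}_{\omega,\kappa}(G)=-\frac1{n\kappa}\log\Jac(\P^{(n)}_\kappa(\omega),G)\in[0,\infty].
$$

\begin{lemma}\label{lem:gamma}
For $k$-dimensional subspaces the following hold.
\begin{enumerate}
\item If $\kappa_i\to0$ and $Q_{\kappa_i}(G_i)\to a<\infty$, then along a subsequence $G_i\to G$ and $\P_{\kappa_i}G_i\to UG$, where $Q(G)\le a$.
\item For every $G$, $Q_\kappa(G)\to Q(G)$ as $\kappa\to0$.
\item $-(n\kappa)^{-1}\log\|\bigwedge^k\P_\kappa\|\to m^{(n)}_k$ as $\kappa\to0$.
\end{enumerate}
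\end{lemma}

\begin{proof}
(i) Choose an orthonormal basis of $G_i$ whose images under $\P_{\kappa_i}$ are orthogonal. Let $\theta_{i,1},\dots,\theta_{i,k}$ be their trajectories, and let $s_{i,b}=\|\theta_{i,b}(n)\|$. By \eqref{eq:energy} and the inequality $1-s^2\le-2\log s$,
$$
\sum_b\frac1n\int_0^n\|\nabla\theta_{i,b}\|^2\dd t\le\sum_b\frac{1-s_{i,b}^2}{2n\kappa_i}\le Q_{\kappa_i}(G_i).
$$
Thus $s_{i,b}\to1$, and we apply Lemma \ref{lem:compact} to each $b$.

(ii) By (i), $\liminf Q_\kappa(G)\ge Q(G)$. So assume $Q(G)<\infty$. Let $f$ be a material trajectory, and let $\theta$ be the $\kappa$-trajectory with the same initial value. The quantity $\|\theta-f\|^2$ starts at zero and does not increase at integer times. Between them its derivative is $-2\kappa\Re\langle\nabla\theta,\nabla\theta-\nabla f\rangle$, by \eqref{eq:pair}. Therefore
$$
\int_0^n\|\nabla\theta\|^2\le\int_0^n\Re\langle\nabla\theta,\nabla f\rangle ,
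$$
and by the Cauchy--Schwarz inequality both sides are at most $\int_0^n\|\nabla f\|^2$. The pairing $\langle\theta,f\rangle$ does not jump at integer times, because there $\L^*\L f=f$. So \eqref{eq:pair} gives
$$
\Re\langle\P_\kappa f(0),Uf(0)\rangle\ge\|f(0)\|^2-n\kappa\,Q(f(0)).
$$
Let $A=P_{UG}\P_\kappa|_G$, regarded as an operator on $G$ by means of $U$. Its Hermitian part $R$ satisfies $R\ge I-n\kappa\,Q|_G$, which is positive for small $\kappa$. Writing $A=R^{1/2}(I+iS)R^{1/2}$ with $S$ Hermitian, we obtain
$$
\Jac(\P_\kappa,G)\ge|\det A|\ge\det R\ge1-n\kappa\,Q(G)-O(\kappa^2).
$$

(iii) The left-hand side is $\min_GQ_\kappa(G)$, so this follows from (i) and (ii).
\end{proof}

Lemma \ref{lem:gamma} also gives measurability. It exhibits $Q^{(n)}_\omega(G)$ and $m_k^{(n)}(\omega)$ as limits of measurable functions. Together with \eqref{eq:gap}, it shows that the range of $\Pi_k^{(n)}(\omega)$ is the limit of the span of the top $k$ right singular vectors of $\P_\kappa^{(n)}(\omega)$.

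\begin{proposition}
There are constants $0<\mu_1\le\mu_2\le\cdots\le\infty$ such that $\mu_k^{(n)}(\omega)\to\mu_k$ almost surely. The sums $m_k=\mu_1+\dots+\mu_k$ satisfy
$$
m_k=\lim_n\E\,m_k^{(n)}=\sup_n\E\,m_k^{(n)},\qquad \lim_{k\to\infty}m_k/k=\infty .
$$
Every coherent bundle of rank $k$ has energy at least $m_k$.
\end{proposition}

\begin{proof}
For $G\subset D^{(n)}_\omega$ we have
\begin{equation}\label{eq:add}
(n+l)\,Q^{(n+l)}_\omega(G)=n\,Q^{(n)}_\omega(G)+l\,Q^{(l)}_{\sigma^n\omega}(U^{(n)}_\omega G).
\end{equation}
Hence $n\,m_k^{(n)}$ is superadditive, with values in $[0,\infty]$. By Kingman's theorem, $m_k^{(n)}$ converges almost surely to a constant $m_k$ given by the displayed formulas. If $m_k<\infty$, then $\mu_k^{(n)}\to m_k-m_{k-1}$. Otherwise $\mu_k^{(n)}\ge m_k^{(n)}/k\to\infty$.

Material trajectories that start orthonormal remain so. Thus $m_k^{(n)}$ is at least the sum of the first $k$ eigenvalues of $-\Delta$ on $H$, which gives $\mu_1>0$ and $m_k/k\to\infty$. Finally, by \eqref{eq:add}, the energy of a coherent bundle equals $\E\,Q_\omega^{(n)}(\C(\omega))\ge\E\,m_k^{(n)}$ for every $n$.
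\end{proof}

We call the $\mu_k$ the eigenvalues of the \emph{infinite-time dynamic Laplacian}. They are defined without reference to diffusion.

\section{A limit theorem for the Oseledets splitting}

The \emph{logarithmic measure} of a set $Z\subset(0,\infty)$ is $\int_Z\mathrm d\kappa/\kappa$. A set of finite logarithmic measure has Lebesgue density zero at the origin.

\begin{theorem}\label{thm:main}
There is a set $Z\subset(0,1)$ of finite logarithmic measure such that the following hold for every $k\ge1$.
\begin{enumerate}
\item We have
$$
\lim_{\kappa\to0,\ \kappa\notin Z}\frac{\lambda_k(\kappa)}\kappa=-\mu_k .
$$
With no restriction on $\kappa$, we have $\limsup_{\kappa\to0}\Lambda_k(\kappa)/\kappa\le-m_k$, and $\lambda_k(\kappa)/\kappa\to-\infty$ if $\mu_k=\infty$.
\item If $\mu_k<\mu_{k+1}$, there is a coherent bundle $\C_k$ of rank $k$ and energy $m_k$, unique up to null sets. Moreover $\Pi^{(n)}_k(\omega)\to P_{\C_k(\omega)}$ almost surely.
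\item If $\mu_k<\mu_{k+1}$, then $\lambda_k(\kappa)>\lambda_{k+1}(\kappa)$ for small $\kappa\notin Z$, and
$$
E_k^\kappa(\omega)\to\C_k(\omega),\qquad F_k^\kappa(\omega)^\perp\to\C_k(\omega)
$$
in probability as $\kappa\to0$ outside $Z$.
\item If $m_k<\infty$ and $L>0$, then the set of all $\kappa\in(0,\infty)$ for which $\Lambda_k(\kappa)<-(9+L)m_k\kappa$ has logarithmic measure at most $C/L$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

By (iii), the projection onto $E_k^\kappa$ along $F_k^\kappa$ converges in probability to the orthogonal projection onto $\C_k$. Taking differences, the Oseledets subspaces whose rescaled exponents have a common finite limit converge, as a group, to the corresponding eigenspace. Part (iv) is not asymptotic: one coherent bundle forces slow decay for most diffusivities, whatever their size.

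\begin{corollary}\label{cor:iff}
The following are equivalent.
\begin{enumerate}
\item There is a coherent bundle.
\item $\lambda_1(\kappa)/\kappa$ is bounded along some sequence $\kappa\to0$.
\item $\lambda_1(\kappa)/\kappa$ has a finite limit as $\kappa\to0$ outside a set of finite logarithmic measure.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(i), each of (ii) and (iii) is equivalent to $\mu_1<\infty$. The Proposition shows that (i) implies $\mu_1<\infty$. Conversely, if $\mu_1<\infty$ then $\mu_k<\mu_{k+1}$ for some $k$, because $\mu_k\to\infty$. Theorem \ref{thm:main}(ii) then supplies a coherent bundle.
\end{proof}

\begin{remark}
The theorem gives the exponents to first order in $\kappa$. For exponents that are much larger than $\kappa$ in modulus, it does not determine their size or their subspaces.
\end{remark}

\section{Geometric description of the coherent structures}

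In this section $T_\omega=\mathrm{id}$, and $u_\omega(t,\cdot)$ is $C^1$, with derivative bounded in $t$ for each $\omega$. The particle flow $\Phi^t_\omega$, $t\in\R$, consists of volume-preserving $C^1$ diffeomorphisms. The material trajectories are $f\circ(\Phi^t_\omega)^{-1}$ with $f\in V$, and each $U^{(n)}_\omega$ extends to a unitary operator on $H$.

For $y=(\omega,x)$, an interval $I$ and a covector $\xi\in T_x^*M$, put
$$
\Gamma_I(y)(\xi)=\int_I|\xi\circ D\Phi^t_\omega(x)^{-1}|^2\dd t,\qquad
\overline\Gamma(y)(\xi)=\limsup_{n\to\infty}\frac1{2n}\Gamma_{[-n,n]}(y)(\xi).
$$
Thus $\overline\Gamma$ is the time average of the inverse Cauchy--Green tensor along one particle path. It is finite on a subspace $N(y)\subset T_x^*M$. For a complex covector we add the values on its real and imaginary parts. Define
$$
\overline Q_\omega(f)=\int_M\overline\Gamma(\omega,x)(\mathrm df(x))\dd x
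$$
for $f\in H\cap W^{1,1}(M)$, and put $\overline Q_\omega(f)=\infty$ for all other $f\in H$.

\begin{theorem}\label{thm:geom}
For almost every $\omega$, $\overline Q_\omega$ is a closed quadratic form with compact resolvent on the closure of its domain, and its eigenvalues are $\mu_1,\mu_2,\dots$. If $\mu_k<\mu_{k+1}$, then its first $k$ eigenfunctions span $\C_k(\omega)$.
\end{theorem}

\begin{proof}
The skew product $\Psi(\omega,x)=(\sigma\omega,\Phi^1_\omega x)$ preserves $\mathbb P\times\vol$, and its derivative cocycle preserves $\overline\Gamma$ and $N$. Hence $\overline Q_{\sigma\omega}(U^{(1)}_\omega f)=\overline Q_\omega(f)$.

\emph{Step 1: the form is closed and quadratic.} Let $h_n=2n\tr(\Gamma_{[-n,n]}^{-1}\Gamma_{[0,1]})$. For $0\le j<n$ we have $[j-n,j+n]\supset[0,n]$, so
$$
\sum_{j=0}^{n-1}h_n\circ\Psi^j\le2n\sum_{j=0}^{n-1}\tr(\Gamma_{[0,n]}^{-1}\Gamma_{[j,j+1]})=2nd .
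$$
Thus $\int h_n\le2d$, and $h=\liminf h_n$ is integrable. Since $\Gamma_{[0,1]}\le h_n\Gamma_{[-n,n]}/2n$, we get
\begin{equation}\label{eq:h}
\Gamma_{[0,1]}\le h\,\overline\Gamma\quad\text{on }N .
\end{equation}
So $\overline\Gamma^{1/2}$ is an invariant norm on $N$. Its John ellipsoid defines an invariant inner product, equivalent to it up to a factor depending only on $d$. Lift $\Psi$ to the bundle of orthonormal frames of $N$, with Haar measure on the fibres. By \eqref{eq:h}, the entries of $\Gamma_{[0,1]}$ in these frames are integrable. Birkhoff's theorem shows that, almost everywhere, the upper limit defining $\overline\Gamma$ is a limit on $N$. In particular $\overline\Gamma$ is a quadratic form on $N$.

For fixed $\omega$, the form $\Gamma_{[0,1]}$ is uniformly comparable with the Riemannian metric. So \eqref{eq:h} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:W11}
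\|\nabla f\|_{L^1}\le b(\omega)\,\overline Q_\omega(f)^{1/2},
\end{equation}
with $b$ measurable and almost surely finite. The same estimate embeds the Hilbert space of sections of $N$ that are square integrable for $\overline\Gamma$ continuously in $L^1$. Weak compactness in that space shows that $\overline Q_\omega$ is lower semicontinuous on $H$, and so is closed. Its resolvent is measurable in $\omega$, because it is determined by the quantities $\min_f(\overline Q_\omega(f)+\|f-w\|^2)$, $w\in H$, which are measurable by the projection theorem.

\emph{Step 2: the two energies agree.} Let $\C(\omega)\subset H\cap W^{1,1}$ be an equivariant measurable family of finite-dimensional subspaces, with orthonormal bases $(e_a)$. The function $\sum_a\Gamma_{[0,1]}(\mathrm de_a)$ on $\Omega\times M$ is non-negative and independent of the basis. By equivariance, its two-sided Birkhoff averages under $\Psi$ are $\sum_a\Gamma_{[-n,n]}(\mathrm de_a)/2n$. They converge almost everywhere, and by Step 1 the limit is $\sum_a\overline\Gamma(\mathrm de_a)$. A non-negative function and its Birkhoff limit have the same integral, so
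\begin{equation}\label{eq:same}
\E\,Q^{(1)}_\omega(\C(\omega))=\E\,\overline Q_\omega(\C(\omega)).
\end{equation}

\emph{Step 3: the resolvent is compact.} Let $Y(\omega)\ne\{0\}$ be an equivariant measurable family of closed subspaces on which $\overline Q_\omega\le r\|\cdot\|^2$. We show that $Y$ contains a non-zero equivariant family of finite dimension. The averaging device comes from the theory of compact extensions \cite{Fu81}.

Choose a measurable unit vector $f(\omega)\in Y(\omega)$, and put $f_j(\omega)=U^{(j)}_{\sigma^{-j}\omega}f(\sigma^{-j}\omega)$. By the mean ergodic theorem in $L^2(\Omega;\HS)$, the averages of the projections onto $f_0,\dots,f_{n-1}$ converge to an equivariant family $K(\omega)$ of non-negative Hilbert--Schmidt operators, with range in $Y(\omega)$.

To see that $K\neq0$, let $\chi_L$ be the radial retraction of $\mathbb C$ onto the disc of radius $L$. The quantity $\E\|f_j-\chi_L\circ f_j\|^2$ does not depend on $j$, and tends to $0$ as $L\to\infty$. By \eqref{eq:W11}, all the functions $\chi_L\circ f_j(\omega)$ lie in the set
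$$
\{w:\|w\|_\infty\le L,\ \|\nabla w\|_{L^1}\le b(\omega)\sqrt r\},
$$
which is precompact in $L^2$. By dominated convergence there is therefore a fixed orthogonal projection $P$ of finite rank with $\E\|Pf_j\|^2\ge\frac12$ for all $j$. Thus $\E\tr(PK)\ge\frac12$. By ergodicity, the top eigenspace of $K$ is the required family.

Suppose the spectral subspace of $\overline Q_\omega$ for $[0,r]$ had infinite dimension. Repeating the construction in orthogonal complements would give equivariant subfamilies of arbitrarily large dimension $k$. By \eqref{eq:same} they are coherent bundles of energy at most $kr$. This contradicts the Proposition.

\emph{Step 4: the eigenvalues agree.} By ergodicity, the eigenvalues $\beta_k$ of $\overline Q_\omega$ are almost surely constant. Put $b_k=\beta_1+\dots+\beta_k$. If $\beta_k<\beta_{k+1}$, the first $k$ eigenfunctions span a coherent bundle of energy $b_k$, so $b_k\ge m_k$. If $\mu_k<\mu_{k+1}$, then \eqref{eq:same} for $\C_k$ and Ky Fan's principle give $m_k\ge b_k$. Both sequences are convex and vanish at $k=0$. Each is affine between its own consecutive gap indices, and is infinite after the last such index if there is one. Hence both inequalities hold for all $k$. The statement about eigenspaces follows from the uniqueness in Theorem \ref{thm:main}(ii).
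\end{proof}

\begin{corollary}\label{cor:sets}
In the setting of this section the following hold.
\begin{enumerate}
\item Suppose $\E\sup_{t,x}|\nabla u_\omega|<\infty$. For almost every $\omega$, every function in $\C_k(\omega)$ has zero gradient at almost every $x$ whose particle path has no zero Lyapunov exponent. If almost all paths are of this kind, then $\lambda_1(\kappa)/\kappa\to-\infty$.
\item Suppose $\mu_1<\infty$, and let $k$ be its multiplicity. For almost every $\omega$, some superlevel set $A$ of a real function in $\C_k(\omega)$ satisfies $0<\vol A\le\frac12$ and
$$
\liminf_{n\to\infty}\frac1n\int_0^n\Per(\Phi^t_\omega A)\dd t\le2\sqrt{\mu_1}\,\vol A .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
(i) On such a path, every non-zero covector grows exponentially in at least one direction of time. Hence $N(y)=\{0\}$, and Theorems \ref{thm:geom} and \ref{thm:main} apply.

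(ii) We follow the dynamic version of Cheeger's argument in \cite{F15}. On $\C_k(\omega)$ the eigenvalues of $Q^{(n)}_\omega$ are at least $\mu_1^{(n)}$, and their sum tends to $k\mu_1$ by \eqref{eq:add} and Birkhoff's theorem. So $Q^{(n)}_\omega(f)\to\mu_1\|f\|^2$ for all $f\in\C_k(\omega)$. By uniqueness, $\C_k$ is invariant under complex conjugation, so we may take $f$ real and non-zero.

Let $c$ be a median of $f$. The Dirichlet energies of $(f-c)_+$ and $(f-c)_-$ add up to that of $f$, and their squared norms add up to at least $\|f\|^2$. So one of them, $g\neq0$, satisfies $\liminf\frac1n\int_0^n\|\nabla g_t\|^2\dd t\le\mu_1\|g\|^2$, where $g_t=g\circ(\Phi^t_\omega)^{-1}$. The coarea formula gives $\int_0^\infty\Per\{g_t^2>s\}\dd s\le2\|g\|\,\|\nabla g_t\|$. Averaging in $t$ and using Fatou's lemma,
$$
\int_0^\infty\liminf_n\frac1n\int_0^n\Per\{g_t^2>s\}\dd t\dd s\le2\sqrt{\mu_1}\int_0^\infty\vol\{g^2>s\}\dd s .
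$$
We take $A=\{g^2>s\}$ for a suitable $s$.
\end{proof}

\section{Construction of a flow with exceptional diffusivities}

We now show that the set $Z$ cannot be omitted, even for velocity fields that are uniformly smooth in space. The idea is to insert rare episodes which, at one particular diffusivity, turn the slow mode exactly into the rapidly decaying directions.

\begin{theorem}\label{thm:example}
There is an ergodic family of incompressible flows on $\T^3=(\R/2\pi\mathbb Z)^3$, piecewise constant in time and uniformly bounded in every $C^r$ norm in space, with the following properties:
\begin{enumerate}
\item there is a coherent bundle of smooth functions, and $\mu_1\le17/8$;
\item there are $\kappa_j\to0$ with $\lambda_1(\kappa_j)\le-j^2\kappa_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write points as $(x,y)$, with $y=(y_1,y_2)\in\T^2$. By \cite[Theorem 1.2 and Section 6]{CKRZ08}, there is a smooth steady incompressible field $v$ on $\T^2$ which is relaxation enhancing. This means that its advection--diffusion semigroup $R_\kappa(t)$ on mean-zero functions satisfies $\|R_\kappa(\tau/\kappa)\|\to0$ as $\kappa\to0$, for every $\tau>0$. Consequently, for any $a>0$ and all sufficiently small $\kappa$,
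\begin{equation}\label{eq:mix}
\|R_\kappa(t)\|\le e^{1-a\kappa t}\qquad(t\ge0).
\end{equation}

We use the \emph{mixing} field $(0,v(y))$ and the \emph{shears} $(\beta\cos y_1,0,0)$, $|\beta|\le3$. These preserve the orthogonal \emph{sectors} $\{e^{ilx}\varphi(y)\}$, $l\in\mathbb Z$. In sector $l$ we factor out $e^{-\kappa l^2t}$, and what remains is a contraction acting on $\varphi$. Under a shear it is given by
\begin{equation}\label{eq:shear}
\partial_t\varphi+il\beta\cos y_1\,\varphi=\kappa\Delta\varphi .
\end{equation}
Under mixing it fixes the constants and acts by $R_\kappa(t)$ on their orthogonal complement.

Let $B(\beta,p)$ be the following word of length $2p+3$: shear $\beta$ for unit time, rest for time $p$, shear $-2\beta$ for unit time, rest for time $p$, and shear $\beta$ for unit time. Start from $\varphi=1$ in sector $l$, and let $\Xi(\kappa,p,b)$ be the mean of $\varphi$ at the end of this word, where $b=l\beta$. It is continuous in $b$, and equals $1$ at $b=0$. It is real, because \eqref{eq:shear} commutes with $\varphi\mapsto\overline{\varphi(y_1+\pi,y_2)}$. It is even in $b$, by complex conjugation.

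Put $\psi=e^{-ib\cos y_1}$. If $\kappa\to0$ and $p=\lceil\tau/\kappa\rceil$, the five propagators converge strongly, and
$$
\Xi(\kappa,p,b)\to\int\psi\,e^{\tau\Delta}\bigl(\psi^{-2}e^{\tau\Delta}\psi\bigr)\dd y .
$$
As $\tau\to\infty$, the right-hand side tends to $(\int\psi)^2\int\psi^{-2}=J_0(b)^2J_0(2b)$, where $J_0$ is the Bessel function. This is negative at $b=3/2$, since the first two zeros of $J_0$ are $2.40\ldots$ and $5.52\ldots$. Fix a large $\tau$. By the intermediate value theorem, for every small $\kappa$ there is $b\in(0,3/2)$ with $\Xi(\kappa,\lceil\tau/\kappa\rceil,b)=0$.

For $j\ge1$ put $a_j=6j^32^j$. Choose $\kappa_j<1/j$ so small that such a zero $b_j$ exists and \eqref{eq:mix} holds with $a=a_j$. Let $p_j=\lceil\tau/\kappa_j\rceil$, and choose an integer $L_j\ge\max(2p_j+3,\,4/(a_j\kappa_j))$. Let $X$ denote mixing for time $L_j$, and form the block
$$
W_j=X\,B(b_j/1,p_j)\,X\,B(b_j/2,p_j)\,X\cdots B(b_j/j,p_j)\,X .
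$$
Its length $\ell_j$ is at most $3jL_j$.

Take $\kappa=\kappa_j$. In a sector with $1\le|l|\le j$, the word $B(b_j/|l|,p_j)$ sends constants to mean-zero functions. Together with its two neighbours $X$, it therefore has norm at most $2\|R_{\kappa_j}(L_j)\|$. The same bound holds for $X$ on the mean-zero functions in sector $0$. So on all the sectors $|l|\le j$, the norm of $W_j$ is at most
\begin{equation}\label{eq:block}
2e^{1-a_j\kappa_jL_j}\le e^{-a_j\kappa_jL_j/2}\le\exp(-2^jj^2\kappa_j\ell_j).
\end{equation}

Now concatenate independent blocks, choosing $W_j$ with probability proportional to $2^{-j}/\ell_j$. The mean length is finite, so the tower over this Bernoulli shift is an invertible ergodic system $(\Omega,\mathbb P,\sigma)$. It spends a fraction $2^{-j}$ of the time in blocks $W_j$. By \eqref{eq:block}, at diffusivity $\kappa_j$ the sectors $|l|\le j$ decay at rate at least $j^2\kappa_j$. So do the others, because of the factor $e^{-\kappa_jl^2t}$. This proves (ii).

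For (i), let $c(t)$ be the shear accumulated since the start of the current block. It satisfies $|c|\le3/2$, and it vanishes during mixing and at the ends of blocks. Thus $f=\exp(i(x-c(t)\cos y_1))$ is a material trajectory, with $\|\nabla f\|^2=1+c^2/2\le17/8$. It spans a coherent bundle of rank one.
\end{proof}

\section{Proof of the limit theorem}\label{sec:proof}

We begin with the potential theory. A non-negative superharmonic function $v\not\equiv\infty$ on $\Cp$ has the Riesz--Herglotz representation \cite{AG01}
$$
v(z)=c\Re z+\int_\R\frac{\Re z}{|z-it|^2}\dd\nu(t)+\int_{\Cp}g(z,w)\dd\rho(w),
\qquad g(z,w)=\log\Bigl|\frac{z+\overline w}{z-w}\Bigr|,
$$
where $c\ge0$ and $\nu,\rho$ are positive measures. Define
\begin{align*}
\alpha(v)&=c+\int\frac{\mathrm d\nu(t)}{t^2}+\int\frac{2\Re w}{|w|^2}\dd\rho(w)\in[0,\infty],\\
I_r(v)&=\frac2{\pi r}\int_{-\pi/2}^{\pi/2}v(re^{i\phi})\cos\phi\dd\phi .
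\end{align*}
The next lemma is a variant of the theorems in \cite{AH49,H56}. We include its proof.

\begin{lemma}\label{lem:half}
For such a function $v$:
\begin{enumerate}
\item $\sup_rI_r(v)=\alpha(v)\le\liminf_{\kappa\downarrow0}v(\kappa)/\kappa$;
\item if $\alpha(v)<\infty$, then $v(\kappa)/\kappa=a(\kappa)+e(\kappa)$ for $\kappa>0$, where
$$
0\le a\le9\alpha(v),\qquad\lim_{\kappa\downarrow0}a(\kappa)=\alpha(v),\qquad e\ge0,\qquad\int_0^\infty e(\kappa)\frac{\mathrm d\kappa}\kappa\le C\alpha(v),
$$
and $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand each kernel in powers of $z$ or of $1/z$. On the semicircle $|z|=r$, this gives a series in $\cos j\phi$ with $j$ odd and $\sin j\phi$ with $j$ even. Only the term $\cos\phi$ contributes to $I_r$. The result, which extends by continuity to $r=|t|$ and $r=|w|$, is
$$
I_r(v)=c+\int\frac{\mathrm d\nu(t)}{\max(r,|t|)^2}+\int\frac{2\Re w}{\max(r,|w|)^2}\dd\rho(w).
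$$
This increases to $\alpha(v)$ as $r\downarrow0$. On the real axis,
$$
\frac{g(\kappa,w)}\kappa=\frac1{2\kappa}\log\Bigl(1+\frac{4\kappa\Re w}{|\kappa-w|^2}\Bigr)\le\frac{2\Re w}{|\kappa-w|^2},
$$
and $g(\kappa,w)/\kappa\to2\Re w/|w|^2$ as $\kappa\downarrow0$. Fatou's lemma completes the proof of (i).

For (ii), let
$$
e(\kappa)=\frac1\kappa\int_{|w-\kappa|<\kappa/2}g(\kappa,w)\dd\rho(w),
$$
and let $a(\kappa)$ be the sum of the remaining terms of $v(\kappa)/\kappa$. If $|w-\kappa|\ge\kappa/2$, then $|w|\le3|w-\kappa|$. The assertions about $a$ follow from this and dominated convergence.

If $|w-\kappa|<\kappa/2$, then $\frac23|w|<\kappa<2|w|$ and $\Re w>|w|/3$. Since $g(\kappa,w)\le g(\kappa,|w|)$, Tonelli's theorem gives
$$
\int_0^\infty e(\kappa)\frac{\mathrm d\kappa}\kappa\le\int_{\Re w>|w|/3}\frac{\mathrm d\rho(w)}{|w|}\int_{2/3}^2\log\Bigl|\frac{s+1}{s-1}\Bigr|\frac{\mathrm ds}{s^2}\le C\alpha(v).\qedhere
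$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$. For $z\in\Cp$ put
$$
v_n(\omega,z)=-\frac1n\log\|{\textstyle\bigwedge^k}\P^{(n)}_z(\omega)\|\ge0,\qquad v(z)=\sup_n\E\,v_n(\cdot,z).
$$
Thus $v(\kappa)=-\Lambda_k(\kappa)$ for real $\kappa>0$.

\begin{claim}\label{cl:upper}
$\liminf_{\kappa\downarrow0}v(\kappa)/\kappa\ge m_k$.
\end{claim}

\begin{proof}
By Fatou's lemma and Lemma \ref{lem:gamma}(iii), the lower limit is at least $\E\,m_k^{(n)}$ for every $n$. Now use the Proposition.
\end{proof}

\begin{claim}\label{cl:lower}
If $m_k<\infty$, then $v$ is superharmonic, $v\not\equiv\infty$, and $\alpha(v)\le m_k$.
\end{claim}

\begin{proof}
For almost every $\omega$ we have $m_k^{(n)}(\omega)<\infty$. By Lemma \ref{lem:gamma}(iii), $v_n(\omega,\cdot)$ is then not identically infinite. It is superharmonic, because the logarithm of the norm of a holomorphic operator-valued function is subharmonic. Lemmas \ref{lem:half}(i) and \ref{lem:gamma}(iii) give
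$$
I_r(v_n(\omega,\cdot))\le m_k^{(n)}(\omega)\qquad\text{for every }r>0 .
$$
Taking expectations, $I_r(\E\,v_n)\le m_k$. The function $\E\,v_n$ is lower semicontinuous by Fatou's lemma, and satisfies the super-mean-value inequality by Tonelli's theorem. Since $n\,\E\,v_n$ is superadditive, $\E\,v_{2^j}$ increases to $v$. Hence $I_r(v)\le m_k$ for all $r$. So $v\not\equiv\infty$ and $v$ is superharmonic, and Lemma \ref{lem:half}(i) gives $\alpha(v)\le m_k$.
\end{proof}

For each $k$ with $m_k<\infty$, let $e_k$ be the function that Lemma \ref{lem:half}(ii) associates with $v$. Part (iv) of the theorem follows from Claim \ref{cl:lower} and Markov's inequality for $e_k$.

For each $j\geq 1$, the set $\{e_k>1/j\}$ has finite logarithmic measure. Choose $\epsilon_{k,j}\in(0,1)$ so that its intersection with $(0,\epsilon_{k,j})$ has logarithmic measure at most $2^{-k-j}$. Let $Z$ be the union of these intersections over $k$ and $j$. Then $e_k(\kappa)\to0$ as $\kappa\to0$ outside $Z$, so Claims \ref{cl:upper} and \ref{cl:lower} give
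\begin{equation}\label{eq:sums}
\lim_{\kappa\to0,\ \kappa\notin Z}\Lambda_k(\kappa)/\kappa=-m_k .
\end{equation}
If $\mu_k<\infty$, we subtract \eqref{eq:sums} for $k-1$ from \eqref{eq:sums} for $k$. If $\mu_k=\infty$, we use Claim \ref{cl:upper} and $\lambda_k\le\Lambda_k/k$. This proves (i).

From now on assume $\mu_k<\mu_{k+1}$, and take $\kappa\notin Z$ small. By (i), $\lambda_k(\kappa)>\lambda_{k+1}(\kappa)$. Let $G_\kappa(\omega)$ denote either $E^\kappa_k(\omega)$ or $F^\kappa_k(\omega)^\perp$. The principle that convergence of exponents forces convergence of Oseledets subspaces appears in \cite{O99,FGQ19}. Those arguments use a gap between the unperturbed exponents. Here that gap closes as $\kappa\to0$, and we use \eqref{eq:gap} instead.

\begin{claim}\label{cl:mean}
For every $n$, $\E\,Q^{(n)}_{\omega,\kappa}(G_\kappa(\omega))\le-\Lambda_k(\kappa)/\kappa$.
\end{claim}

\begin{proof}
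The sequence $\log\Jac(\P^{(n)}_\kappa(\omega),E^\kappa_k(\omega))$ is a non-positive additive cocycle with growth rate $\Lambda_k(\kappa)$. By Birkhoff's theorem its mean is $n\Lambda_k(\kappa)$. This settles the first case.

Let $\pi_\omega$ be the orthogonal projection onto $F^\kappa_k(\omega)^\perp$, and put
$$
J_n(\omega)=\Jac\bigl(\pi_{\sigma^n\omega}\P^{(n)}_\kappa(\omega),F_k^\kappa(\omega)^\perp\bigr),\qquad
s(\omega)=\Jac(\pi_\omega,E^\kappa_k(\omega))>0 .
$$
The invariance of $F^\kappa_k$ shows that $\log J_n$ is also a non-positive additive cocycle, and that
$$
J_n(\omega)\,s(\omega)=s(\sigma^n\omega)\Jac(\P^{(n)}_\kappa(\omega),E^\kappa_k(\omega)).
$$
Since $\frac1n\log s(\sigma^n\omega)\to0$ in probability, $\log J_n$ has growth rate $\Lambda_k(\kappa)$, and so has mean $n\Lambda_k(\kappa)$. Finally, omitting the projection $\pi_{\sigma^n\omega}$ can only increase the Jacobian.
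\end{proof}

Fix a finite $\gamma$ with $0<\gamma<\mu_{k+1}-\mu_k$, and let
$$
\Omega_n=\{\omega:\ \mu_k^{(n)}(\omega)<\infty,\ \ \mu_k^{(n)}(\omega)+\gamma\le\mu^{(n)}_{k+1}(\omega)\}.
$$
Almost every $\omega$ lies in $\Omega_n$ for all large $n$. Set $\Pi^{(n)}_k=0$ outside $\Omega_n$.

\begin{claim}\label{cl:cauchy}
As $\kappa\to0$ outside $Z$, the projections $P_{G_\kappa}$ converge in $L^2(\Omega;\HS)$. The limit is the same for both choices of $G_\kappa$.
\end{claim}

\begin{proof}
Fix $n$, and let $\delta_\kappa=1_{\Omega_n}\|P_{G_\kappa}-\Pi^{(n)}_k\|^2_\HS\le2k$. For any sequence $\kappa_i\to0$ outside $Z$, and almost every $\omega$,
$$
\liminf_i\Bigl(Q^{(n)}_{\omega,\kappa_i}(G_{\kappa_i}(\omega))-\tfrac\gamma2\delta_{\kappa_i}(\omega)\Bigr)\ge m^{(n)}_k(\omega).
$$
Indeed, suppose the lower limit is finite, and pass to a subsequence that attains it and along which both terms converge. By Lemma \ref{lem:gamma}(i), a further subsequence of $G_{\kappa_i}(\omega)$ converges to a subspace $G$ with $Q^{(n)}_\omega(G)\le\lim Q^{(n)}_{\omega,\kappa_i}(G_{\kappa_i}(\omega))$. We apply \eqref{eq:gap} to $G$ if $\omega\in\Omega_n$, and Ky Fan's principle otherwise.

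The expression in brackets is at least $-\gamma k$. So Fatou's lemma, Claim \ref{cl:mean} and \eqref{eq:sums} give
$$
\E\,m^{(n)}_k\le m_k-\tfrac\gamma2\limsup_i\E\,\delta_{\kappa_i}.
$$
Therefore
$$
\limsup_{\kappa\to0,\ \kappa\notin Z}\E\|P_{G_\kappa}-\Pi^{(n)}_k\|^2_\HS\le\frac2\gamma\bigl(m_k-\E\,m_k^{(n)}\bigr)+k\,\mathbb P(\Omega\setminus\Omega_n).
$$
The right-hand side tends to $0$ as $n\to\infty$. Hence $P_{G_\kappa}$ is Cauchy, and its limit is also the limit of $\Pi^{(n)}_k$, which does not depend on the choice of $G_\kappa$.
\end{proof}

The limit is almost surely an orthogonal projection of rank $k$. Let $\C_k(\omega)$ be its range. Choose $\kappa_i\to0$ outside $Z$ such that $E^{\kappa_i}_k\to\C_k$ almost surely. By Fatou's lemma, Claim \ref{cl:mean} and \eqref{eq:sums},
$$
\E\liminf_iQ^{(1)}_{\omega,\kappa_i}(E_k^{\kappa_i}(\omega))\le m_k<\infty .
$$
For almost every $\omega$, apply Lemma \ref{lem:gamma}(i) along a subsequence that attains this lower limit. It shows that $Q^{(1)}_\omega(\C_k(\omega))$ is at most the lower limit, and that
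$$
U^{(1)}_\omega\C_k(\omega)=\lim_iE_k^{\kappa_i}(\sigma\omega)=\C_k(\sigma\omega).
$$
So $\C_k$ is a coherent bundle of energy at most $m_k$. By the Proposition its energy is exactly $m_k$.

Finally, let $\C$ be any coherent bundle of rank $k$ and energy $m_k$. By \eqref{eq:add} and Birkhoff's theorem, $Q^{(n)}_\omega(\C(\omega))\to m_k$ almost surely. Since also $m_k^{(n)}(\omega)\to m_k$, inequality \eqref{eq:gap} shows that $\Pi^{(n)}_k(\omega)\to P_{\C(\omega)}$ almost surely. In particular $\C$ is unique. This proves (ii), and Claim \ref{cl:cauchy} then gives (iii).
\end{proof}

\end{document}
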